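\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
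\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\modxy}{\operatorname{mod}\CC\langle x,y\rangle}

\begin{document}

\title[Toric wildness of the Veronese surface]{Toric wildness of the Veronese surface via symmetric powers of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the theorem of Hong and Huh that $\bigl(\PP^2,\Oo_{\PP^2}(d)\bigr)$ is toric-finite for $d\le 2$ and toric-wild for $d\ge 3$. Extensions between six linearizations of the single bundle $\Sym^{d-1}\Tt_{\PP^2}$ give a fully faithful exact embedding of $\modxy$, and all the required cohomology is read off from the Euler sequence. The resulting bundles are Ulrich, so the same argument proves toric Ulrich-wildness for every $d\ge3$, which Hong and Huh conjectured for $d>4$.
\end{abstract}

\maketitle

\section{Introduction}
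The representation type of a polarized variety measures how hard it is to classify its arithmetically Cohen--Macaulay (aCM) bundles. For the Veronese surface $\bigl(\PP^2,\Oo_{\PP^2}(d)\bigr)$ over $\CC$, these are the vector bundles $\Ee$ with
\[
\HH^1\bigl(\PP^2,\Ee(dt)\bigr)=0\qquad\text{for all }t\in\ZZ,
\]
called \emph{$d$-aCM} bundles. The type is finite if there are finitely many indecomposable ones up to twist, and wild if classifying them is at least as hard as classifying pairs of square matrices; see \cite{EH,FPL} for the general picture.

The same question can be asked about toric bundles, that is, bundles equivariant under the dense torus $T\subset\PP^2$, where one also disregards twists by characters of $T$. Our aim is to give a short proof of the answer found by Hong and Huh.

\begin{theorem}[{\cite[Theorem 1.1]{HH1}}]\label{main}
The Veronese surface $\bigl(\PP^2,\Oo_{\PP^2}(d)\bigr)$ is toric-wild for $d\ge3$. For $d=1,2$ it is toric-finite, and not toric-wild.
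\end{theorem}

The proof in \cite{HH1} builds bundles from Klyachko filtrations. It expresses $\HH^1$ through triples of subspaces, tabulates the result for general flags, and finds Schur representations of star-shaped quivers, with separate constructions for $d=3$ and $d\ge4$. Wildness is then extracted from three invariant self-extension classes, by a functor that is not full and whose extra morphisms have to be controlled.

We start instead from a bundle that is already at hand, namely $\Uu_d=\Sym^{d-1}\Tt_{\PP^2}$, the homogeneous Ulrich bundle of Eisenbud and Schreyer \cite[Section 5]{ES}. The key point is to use those self-extensions of $\Uu_d$ which are \emph{not} invariant under $T$. A class of nonzero weight is an equivariant extension between two different linearizations of $\Uu_d$, and since $\Uu_d$ is simple, there is no nonzero equivariant map between them. For $d\ge3$ the Euler sequence exhibits ten distinct weights in $\Ext^1(\Uu_d,\Uu_d)$; see Lemma \ref{sym}. Five nonzero weights suffice to encode five subspaces of a vector space, and hence a pair of matrices; see Theorem \ref{embedding}.

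This treats all $d\ge3$ at once, without filtrations, general position arguments or Schur roots. It also gives a stronger conclusion at no extra cost.

\begin{theorem}\label{ulrich}
For every $d\ge3$, the surface $\bigl(\PP^2,\Oo_{\PP^2}(d)\bigr)$ is toric Ulrich-wild, and the representation embedding can be chosen fully faithful.
\end{theorem}

\noindent Toric Ulrich-wildness is \cite[Theorem 1.2]{HH1} for $d=3,4$ and \cite[Conjecture 5.7]{HH1} for $d>4$.

Turning extensions between mutually orthogonal objects into linear algebra is a well-known device. It goes back to Ringel \cite{Rin76}, and was applied to aCM sheaves by Faenzi and Pons-Llopis \cite{FPL}. The closest precedent is the extension-weight construction of Hong and Huh \cite[Theorem 3.2]{HH2}, developed for rational normal scrolls. It uses character twists of two simple toric bundles whose underlying bundles admit no nonzero map in either direction. What we add is the observation that the twists of one simple bundle serve equally well, and that $\Uu_d$ has enough weights for this purpose.

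Section 2 fixes the terminology. Section 3 contains the computation for $\Uu_d$ and the cases $d=1,2$. Section 4 constructs the functor and completes the proofs. The results used without proof are the cohomology of line bundles on $\PP^2$, Serre duality, the Clebsch--Gordan formula and, for $d\le2$ only, Horrocks' criterion.

\section{Preliminaries}
Let $\PP^2$ be the space of lines in $L=\CC^3$, on which $T=(\CC^\times)^2$ acts by the matrices $\operatorname{diag}(1,t_1,t_2)$, and write $\Oo=\Oo_{\PP^2}$. A \emph{toric bundle} is a $T$-equivariant vector bundle on $\PP^2$. The action on $L$ makes the Euler sequence
\begin{equation}\label{euler}
0\longrightarrow\Oo(-1)\longrightarrow L\otimes\Oo\longrightarrow\Qq\longrightarrow0,
\qquad \Qq=\Tt_{\PP^2}(-1),
\end{equation}
a sequence of toric bundles. Let $M\cong\ZZ^2$ be the character lattice of $T$, and let $\CC_\chi$ be the one-dimensional representation of weight $\chi\in M$.

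The symbols $\Hom$, $\End$ and $\Ext$ refer to the underlying bundles, and a subscript $T$ indicates equivariant maps. A bundle $\Ee$ is \emph{simple} if $\End(\Ee)=\CC$. We write $\modxy$ for the category of finite-dimensional $\CC\langle x,y\rangle$-modules. The following notions are those of \cite{HH1}.

\begin{definition}\label{type}
Fix $d\ge1$. For toric bundles $\Ee$ and $\Ff$, write $\Ee\sim\Ff$ if $\Ff\cong_T\Ee(dq)\otimes\CC_\chi$ for some $q\in\ZZ$ and $\chi\in M$. The surface $\bigl(\PP^2,\Oo(d)\bigr)$ is
\begin{enumerate}
\item \emph{toric-finite} if the indecomposable toric $d$-aCM bundles form finitely many classes under $\sim$;
\item \emph{toric-wild} if there is a $\CC$-linear exact functor $\Phi$ from $\modxy$ to toric $d$-aCM bundles which preserves indecomposability, and for which $\Phi(N)\sim\Phi(N')$ holds exactly when $N\cong N'$;
\item \emph{toric Ulrich-wild} if there is such a functor whose values $\Ee$ are all \emph{Ulrich}, that is, satisfy $\HH^\bullet(\Ee(-d))=\HH^\bullet(\Ee(-2d))=0$.
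\end{enumerate}
\end{definition}

For toric bundles $\Ee$ and $\Ff$, the space $\Ext^i(\Ff,\Ee)=\HH^i(\Ff^\vee\otimes\Ee)$ is a representation of $T$, hence the direct sum of its weight spaces. The space of weight $\chi$ is the invariant part of $\Ext^i(\Ff\otimes\CC_\chi,\Ee)$. For $i=0$, this is $\Hom_T(\Ff\otimes\CC_\chi,\Ee)$. We record two standard consequences.

\begin{lemma}\label{weights}
Let $\Ee$ be a simple toric bundle.
\begin{enumerate}
\item The space $\Hom_T(\Ee\otimes\CC_\chi,\Ee\otimes\CC_{\chi'})$ is $\CC$ if $\chi=\chi'$, and zero otherwise.
\item Every element of weight $\chi$ in $\Ext^1(\Ee,\Ee)$ is the class of an exact sequence of toric bundles $0\to\Ee\to\Gg\to\Ee\otimes\CC_\chi\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\End(\Ee)$ is spanned by the identity, which has weight zero. For (2), put $\Ff=\Ee\otimes\CC_\chi$ and compute $\HH^1(\Ff^\vee\otimes\Ee)$ on the three standard affine charts. Taking $T$-invariants is exact, so an invariant class is represented by a \v{C}ech cocycle $(c_{ij})$ of equivariant maps. Gluing the restrictions of $\Ee\oplus\Ff$ to the charts by the equivariant automorphisms $\left(\begin{smallmatrix}1&c_{ij}\\0&1\end{smallmatrix}\right)$ gives $\Gg$.
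\end{proof}

\section{Veronese surface}
Set $\Ss_k=\Sym^k\Qq$, so that $\Uu_d=\Sym^{d-1}\Tt_{\PP^2}=\Ss_{d-1}(d-1)$. For $k\ge1$, the $k$-th symmetric power of \eqref{euler} is the equivariant exact sequence
\begin{equation}\label{resolution}
0\longrightarrow\Sym^{k-1}L\otimes\Oo(-1)\longrightarrow\Sym^kL\otimes\Oo\longrightarrow\Ss_k\longrightarrow0.
\end{equation}
The bundle $\Qq$ has rank two, so $\Qq^\vee\cong\Qq\otimes(\det\Qq)^{-1}$. Together with the Clebsch--Gordan formula for $\mathrm{GL}_2$, this gives
\begin{equation}\label{CG}
\Ss_k^\vee\cong\Ss_k\otimes(\det\Qq)^{-k},\qquad
\Ss_k^\vee\otimes\Ss_k\cong\bigoplus_{j=0}^k\Ss_{2j}\otimes(\det\Qq)^{-j}.
\end{equation}
These isomorphisms are natural in $\Qq$, hence equivariant. By \eqref{euler}, the line bundle $\det\Qq$ is $\Oo(1)$ twisted by a character.

\begin{lemma}\label{sym}
Let $d\ge2$.
\begin{enumerate}
\item The bundle $\Uu_d$ is $d$-aCM and Ulrich with respect to $\Oo(d)$.
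\item The bundle $\Uu_d$ is simple.
\item If $d\ge3$, then $\Ext^1(\Uu_d,\Uu_d)$ has at least ten distinct weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Uu_d(-d)=\Ss_{d-1}(-1)$, the sequence \eqref{resolution} gives $\HH^\bullet(\Uu_d(-d))=0$, and $\HH^1(\Uu_d(dt))=0$ for $t\ge-1$. By \eqref{CG} we have $\Uu_d^\vee(-3)\cong\Uu_d(-3d)$ as bundles. Thus Serre duality exchanges $t$ with $-3-t$, and gives $\HH^\bullet(\Uu_d(-2d))=0$, and $\HH^1(\Uu_d(dt))=0$ for $t\le-2$.

(2) Apply \eqref{CG} with $k=d-1$. For $j\ge1$ we have $\HH^0(\Ss_{2j}(-j))=0$ by \eqref{resolution}. Hence only the summand $\Oo$, with $j=0$, contributes to $\End(\Uu_d)$.

(3) As $k=d-1\ge2$, the summand with $j=2$ is present in \eqref{CG}. So, up to a character twist, $\Ext^1(\Uu_d,\Uu_d)$ contains $\HH^1(\Ss_4(-2))$. Since $\Oo(-2)$ has no cohomology, \eqref{resolution} gives an isomorphism of representations
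\[
\HH^1\bigl(\Ss_4(-2)\bigr)\cong\Sym^3L\otimes\HH^2\bigl(\Oo(-3)\bigr).
\]
The second factor is one-dimensional, and $T$ acts on the first through the ten distinct characters $t_1^at_2^b$ with $a,b\ge0$ and $a+b\le3$.
\end{proof}

We turn to $d\le2$. Without the torus action, the list below is classical; compare \cite{EH}. We include a proof which also accounts for the linearizations. Recall Horrocks' criterion \cite{Hor}: a vector bundle $\Ee$ on $\PP^2$ with $\HH^1(\Ee(t))=0$ for all $t\in\ZZ$ is a direct sum of line bundles. Write $\Omega=\Omega^1_{\PP^2}$. As a bundle it is $\Qq(-2)=\Uu_2(-3)$, so $\Omega$ is simple and $\Omega(1)$ is $2$-aCM.

\begin{proposition}\label{finite}
Up to $\sim$, the only indecomposable toric $d$-aCM bundle for $d=1$ is $\Oo$, and the only ones for $d=2$ are $\Oo$, $\Oo(1)$ and $\Omega(1)$.
\end{proposition}

\begin{proof}
Let $\Ee$ be such a bundle. We first forget the action, and find a direct summand $\Gg$ of $\Ee$ which is either some $\Oo(a)$ or, only when $d=2$, some $\Omega(a)$ with $a$ odd. By Horrocks' criterion we may assume that a twist $\Ff=\Ee(-a)$ has $\HH^1(\Ff)\ne0$. Then $d=2$ and $a$ is odd, so that
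\begin{equation}\label{parity}
\Ext^1(\Oo(-1),\Ff)=\HH^1(\Ff(1))=0,\qquad
\Ext^1(\Ff,\Oo(-2))\cong\HH^1(\Ff(-1))^\vee=0.
\end{equation}
By Serre duality there are $\xi\in\Ext^1(\Oo,\Ff)$ and $\eta\in\Ext^1(\Ff,\Oo(-3))$ with nonzero Yoneda product $\eta\xi$. Let $e$ and $e'$ be the classes of the Euler sequences
\[
0\to\Omega\to\Oo(-1)^{\oplus3}\to\Oo\to0,\qquad
0\to\Oo(-3)\to\Oo(-2)^{\oplus3}\to\Omega\to0.
\]
Apply $\Hom(-,\Ff)$ to the first and $\Hom(\Ff,-)$ to the second. By \eqref{parity} we get $\xi=fe$ and $\eta=e'g$ for some $f\colon\Omega\to\Ff$ and $g\colon\Ff\to\Omega$. Since $e'gfe\ne0$, the endomorphism $gf$ of $\Omega$ is a nonzero scalar. Hence $\Gg=\Omega(a)$ is a summand of $\Ee$.

In either case $\Gg$ is a simple toric bundle, and there are maps $u\colon\Gg\to\Ee$ and $v\colon\Ee\to\Gg$ with $vu\ne0$. By bilinearity we may take $u$ and $v$ to be weight vectors. Their weights are opposite, say $\chi$ and $-\chi$, because $vu$ is a nonzero scalar. They therefore make $\Gg\otimes\CC_\chi$ an equivariant summand of $\Ee$, and so $\Ee\cong_T\Gg\otimes\CC_\chi$.
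\end{proof}

\section{Toric wildness}
An object $N=(W;X,Y)$ of $\modxy$ is a vector space $W$ with two endomorphisms. Following a classical construction (see, for example, \cite[Section 10]{Kra}), we attach to it the space $V=W\oplus W$ and five subspaces, each a copy of $W$:
\begin{gather*}
V_1=\{(w,0)\},\qquad V_2=\{(0,w)\},\qquad V_3=\{(w,w)\},\\
V_4=\{(w,Xw)\},\qquad V_5=\{(w,Yw)\}.
\end{gather*}
The torus acts trivially on these spaces. The data attached to a second module $N'$ are marked with primes.

\begin{lemma}\label{five}
The linear maps $g\colon V\to V'$ with $g(V_i)\subseteq V_i'$ for all $i$ are exactly the maps $f\oplus f$, where $f\colon N\to N'$ is a module homomorphism.
\end{lemma}

\begin{proof}
The conditions for $i=1,2$ say that $g=f_1\oplus f_2$. The condition for $i=3$ then says that $f_1=f_2=:f$, and those for $i=4,5$ say that $fX=X'f$ and $fY=Y'f$.
\end{proof}

\begin{theorem}\label{embedding}
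Let $\Ee$ be a simple toric bundle such that $\Ext^1(\Ee,\Ee)$ has at least five distinct nonzero weights. Then there is a $\CC$-linear, exact and fully faithful functor $\Phi$ from $\modxy$ to toric bundles such that
\begin{enumerate}
\item the underlying bundle of $\Phi(N)$ is an extension of $\Ee^{\oplus5n}$ by $\Ee^{\oplus2n}$, where $n=\dim N$;
\item if $\Phi(N')\cong_T\Phi(N)(q)\otimes\CC_\chi$ for some $q\in\ZZ$ and $\chi\in M$, then $N\cong N'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose nonzero classes $\xi_1,\dots,\xi_5\in\Ext^1(\Ee,\Ee)$ of distinct nonzero weights $\chi_1,\dots,\chi_5$. Set $\Ee_0=\Ee$ and $\Ee_i=\Ee\otimes\CC_{\chi_i}$ for $1\le i\le5$. By Lemma \ref{weights}(1),
\begin{equation}\label{orthogonal}
\End_T(\Ee_i)=\CC,\qquad\Hom_T(\Ee_i,\Ee_j)=0\qquad\text{for }0\le i,j\le5,\ i\ne j.
\end{equation}
Lemma \ref{weights}(2) realizes each $\xi_i$ by an equivariant extension of $\Ee_i$ by $\Ee_0$. Amalgamating these along $\Ee_0$, we obtain an exact sequence of toric bundles
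\[
0\longrightarrow\Ee_0\longrightarrow\Gg\longrightarrow\bigoplus_{i=1}^5\Ee_i\longrightarrow0
\]
with class $(\xi_1,\dots,\xi_5)$. Given $N$, tensor this sequence with $V$, and define
\[
\Phi(N)\subseteq\Gg\otimes V\quad\text{as the preimage of}\quad
\bigoplus_{i=1}^5\Ee_i\otimes V_i\subseteq\bigoplus_{i=1}^5\Ee_i\otimes V.
\]
For a homomorphism $f\colon N\to N'$, let $\Phi(f)$ be the restriction of $\id_\Gg\otimes(f\oplus f)$. This defines a $\CC$-linear functor, with an equivariant exact sequence
\begin{equation}\label{extension}
0\longrightarrow\Ee_0\otimes V\longrightarrow\Phi(N)\longrightarrow\bigoplus_{i=1}^5\Ee_i\otimes V_i\longrightarrow0
\end{equation}
natural in $N$. In particular $\Phi(N)$ is a toric bundle and (1) holds. The outer terms of \eqref{extension} are exact and faithful functors of $N$, and therefore so is $\Phi$. By construction, the $i$-th component of the class of \eqref{extension} is
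\[
\xi_i\otimes\iota_i\in\Ext^1(\Ee_i,\Ee_0)\otimes\Hom_\CC(V_i,V),
\]
where $\iota_i\colon V_i\to V$ is the inclusion.

To see that $\Phi$ is full, let $\psi\colon\Phi(N)\to\Phi(N')$ be equivariant. By \eqref{orthogonal}, it maps $\Ee_0\otimes V$ into $\Ee_0\otimes V'$ by $\id\otimes g$, and it induces $\bigoplus_i\id\otimes g_i$ on the quotients, for some linear maps $g\colon V\to V'$ and $g_i\colon V_i\to V_i'$. Since $\psi$ is a morphism of extensions, the pushout of the first extension and the pullback of the second have the same class:
\[
\xi_i\otimes g\iota_i=\xi_i\otimes\iota_i'g_i\qquad\text{for }1\le i\le5.
\]
As $\xi_i\ne0$, the map $g$ sends $V_i$ into $V_i'$ and restricts there to $g_i$. By Lemma \ref{five}, we have $g=f\oplus f$ for a homomorphism $f\colon N\to N'$. Now $\psi-\Phi(f)$ induces zero on both ends of \eqref{extension}, so it factors through an equivariant map $\bigoplus_{i=1}^5\Ee_i\otimes V_i\to\Ee_0\otimes V'$. This map vanishes by \eqref{orthogonal}, and hence $\psi=\Phi(f)$.

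Finally, suppose that $\Phi(N')\cong_T\Phi(N)(q)\otimes\CC_\chi$. The two bundles have the same rank $r$, so $N$ and $N'$ have the same dimension $n$, which we may assume positive. By \eqref{extension}, both $\Phi(N)$ and $\Phi(N')$ have equivariant determinant $(\det\Ee_0)^{2n}\otimes\bigotimes_{i=1}^5(\det\Ee_i)^n$. It follows that $\Oo(rq)\otimes\CC_{r\chi}\cong_T\Oo$. Comparing degrees gives $q=0$, and then comparing global sections gives $\chi=0$. Thus $\Phi(N)\cong_T\Phi(N')$, and $N\cong N'$ by full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ulrich}]
Let $d\ge3$. By Lemma \ref{sym}(2) and (3), Theorem \ref{embedding} applies to $\Ee=\Uu_d$. The $d$-aCM and Ulrich conditions are vanishing conditions on cohomology, so they pass to direct sums and extensions. Hence every $\Phi(N)$ satisfies both, by Lemma \ref{sym}(1). Since $\End_T(\Phi(N))\cong\End(N)$, this algebra has no nontrivial idempotent when $N$ is indecomposable, and then $\Phi(N)$ is indecomposable. By Theorem \ref{embedding}(2), $\Phi(N)\sim\Phi(N')$ implies $N\cong N'$, and the converse is clear. This proves Theorem \ref{ulrich}, and with it the first assertion of Theorem \ref{main}.

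For $d=1,2$, the surface is toric-finite by Proposition \ref{finite}. It cannot also be toric-wild, because $\CC\langle x,y\rangle$ has infinitely many non-isomorphic modules of dimension one.
\end{proof}

\begin{remark}
The proof of fullness is the usual one for orthogonal objects, as in \cite{Rin76,FPL} and \cite[Theorem 3.2]{HH2}. A five-subspace configuration of such objects is used for modules in \cite[Section 2]{Rin13}. The use of determinants to exclude twists is taken from the proof of \cite[Theorem 5.4]{HH1}.
\end{remark}

\begin{remark}
In Definition \ref{type}, indecomposability is meant in the equivariant category. Nothing changes if it is required of the underlying bundles, by the following standard argument; compare \cite{GG}. Let $\Ff$ be an indecomposable toric bundle, and let $A$ be the quotient of $\End(\Ff)$ by its radical. The algebra $A^T$ is local, being a nonzero quotient of the local algebra $\End_T(\Ff)$. The connected group $T$ fixes the central idempotents of $A$, so $A$ is a single matrix algebra, say of size $m$. The image of $T$ in $\operatorname{Aut}(A)=\mathrm{PGL}_m$ is diagonal in a suitable basis, and so it fixes the diagonal idempotents. Hence $m=1$, and the underlying bundle of $\Ff$ is indecomposable.
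\end{remark}

\end{document}
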